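\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Js}{\mathcal J}
\newcommand{\Ms}{\mathcal M}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Controllability of underwater vehicles]{Local controllability of underwater vehicles\\
in irrotational flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Lecaros and Rosier on the
local controllability of a vehicle which moves in a potential flow and is actuated by the flux of the
fluid through its hull. The matrices in their rank condition are, up to sign, the successive derivatives
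of one matrix-valued function. The same function provides an explicit family of controls with twelve
parameters, and the implicit function theorem in $\R^{12}$ selects the right one. Using a reference
trajectory of limited smoothness, we also replace their pairs of algebraic rank conditions by a single
condition of Kalman type.
\end{abstract}

\maketitle

\section{Introduction}

The steering of marine vehicles is a classical subject in control theory (see e.g. \cite{CS,Fossen}).
In the usual models, the actuators are represented by forces and torques added to Kirchhoff's equations.
Glass and Rosier \cite{GR} took instead as input the flux of the fluid through the hull, and they showed
that two such inputs can control a boat in the plane. Lecaros and Rosier carried out the corresponding
study in dimension three, first for irrotational flows \cite{LR}, and next for flows with vorticity
\cite{LR2}. The second paper takes the conclusion of the first one as its hypothesis.

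The setting is the following. In a frame attached to the vehicle, with origin at its center of mass, the
fluid fills a smooth connected exterior domain $\Omega\subset\R^3$, with outward unit normal $\nu$. The
vehicle has mass $m_0>0$ and a positive definite inertia matrix $J_0$. Its state consists of its position
$h\in\R^3$, the vector part $\vec q$ of the unit quaternion describing its attitude ($|\vec q\,|<1$), and
the pair $k=(l,r)\in\R^6$ of its linear and angular velocities in the moving frame. A control input
$w\in\R^m$ produces on $\partial\Omega$ the flux
\[
\chi_w=\sum_{j=1}^m w_j\chi_j ,
\]
where the $\chi_j\in C^\infty(\partial\Omega)$ are given functions with zero mean. For an irrotational
flow, the state obeys an ODE in $\R^{12}$ containing both $w$ and $w'$. The main result of \cite{LR},
namely \cite[Theorem 3.11]{LR},\footnote{We follow the numbering of the arXiv version of \cite{LR}. The
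result is referred to as Theorem 3.10 in \cite{LR2}.} asserts that this ODE is locally controllable when
the vehicle has two planes of symmetry and a rank condition holds along a certain closed trajectory.

The proof in \cite{LR} follows Coron's return method \cite{Coron}. The parity of each hydrodynamic
coefficient is determined, and the linearized system is computed. Its controllability is deduced from a
description of the reachable set of linear systems involving the derivative of the control
\cite[Propositions 2.4 and 2.5]{GR}. Finally, the end-point map is differentiated on a Hilbert space of
controls and inverted on a complement of the kernel of its differential. To apply the theorem, two pairs
of algebraic rank conditions are derived \cite[Corollaries 3.12 and 3.13]{LR} by computing the test
matrices up to order eight. We are not aware of any other proof of these results.

Our purpose is to prove the theorem with no description of a reachable set and no calculus in infinite
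dimension. The linearized system need not even be computed. Everything is read off from one function
$K(t)$, defined in \eqref{K}: its derivatives at the final time are the matrices of the rank condition,
its primitive gives the controls, and its Gramian is the Jacobian matrix to be inverted. With the same
function we recover the controllability asserted in both corollaries, without computing any test matrix
of positive order, and we find that the second condition of each pair can be dropped.

Let us say what is borrowed. The model and the construction of the closed trajectories come from
\cite{GR,LR}. Steering by means of a Gramian goes back to Kalman, Ho and Narendra \cite{KHN}, and testing
a Gramian by differentiation to Silverman and Meadows \cite{SM}. Regarding $w'$ as the input, and using
only finitely many controls in the linear test, are classical devices (see \cite{Coron}). In
Section~\ref{sec:kalman}, we exploit the lack of smoothness of a reference control to separate the terms
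of an identity. This is an elementary form of the observable functions of Kuksin, Nersesyan and Shirikyan
\cite{KNS}, which were combined with the return method by Nersesyan \cite{N}.

Section 2 recalls the control system. In Section 3, we construct the closed trajectories, prove the
theorem of Lecaros and Rosier (Theorem \ref{thm1}), and then turn to the algebraic criterion
(Theorem \ref{thm2}).

\section{The control system in the potential case}

Throughout, $A^*$ is the transpose of $A$, $S(a)$ is the matrix of the map $b\mapsto a\times b$, and
$e_1$ is the first vector of the canonical basis of $\R^3$, $\R^6$ or $\R^m$.

For $k=(l,r)\in\R^6$ and $w\in\R^m$, the velocity potential $\Phi=\Phi_{k,w}$ is the unique solution of
\[
\Delta\Phi=0\ \text{ in }\Omega,\qquad
\partial_\nu\Phi=(l+r\times y)\cdot\nu+\chi_w\ \text{ on }\partial\Omega,\qquad
\lim_{|y|\to\infty}\Phi(y)=0 .
\]
It is linear in $(k,w)$. We collect the resultant and the moment of a vector field $X$ on
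$\partial\Omega$ in the vector
\[
[X]=\Big(\int_{\partial\Omega}X\,d\sigma,\ \int_{\partial\Omega}y\times X\,d\sigma\Big)\in\R^6 .
\]
The matrices $\Js\in\R^{6\times6}$, $C\in\R^{6\times m}$ and the homogeneous quadratic map $F$ are
defined by
\begin{align}
\Js k-Cw&=(m_0l,J_0r)+[\Phi\nu], \label{JC}\\
F(k,w)&=-\begin{pmatrix}S(r)&0\\ S(l)&S(r)\end{pmatrix}(\Js k-Cw)-[\chi_w\nabla\Phi]. \label{F}
\end{align}
Expanding $\Phi$ in the coordinates of $(k,w)$ gives the entrywise definitions of \cite[Section 2]{LR}.
By Green's formula, $k\cdot\Js k=m_0|l|^2+r\cdot J_0r+\int_\Omega|\nabla\Phi_{k,0}|^2$, so that $\Js$ is
invertible. The theorem of \cite{LR} is a statement about the system
\begin{equation}\label{vehicle}
\left\{
\begin{aligned}
h'&=(1-|\vec q\,|^2)\,l+2\sqrt{1-|\vec q\,|^2}\;\vec q\times l+(l\cdot\vec q\,)\,\vec q
-(\vec q\times l)\times\vec q,\\
2\vec q\,'&=\sqrt{1-|\vec q\,|^2}\;r+\vec q\times r,\\
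k'&=\Js^{-1}\big(Cw'+F(k,w)\big).
\end{aligned}
\right.
\end{equation}
We take $x=(h,2\vec q,k)\in\R^{12}$ as the state, the factor $2$ being the normalization used in
\cite{LR} for the rank condition. Then \eqref{vehicle} has the form
\begin{equation}\label{sys}
x'=f(x,w)+\Cs w',\qquad \Cs=\begin{pmatrix}0\\ \Js^{-1}C\end{pmatrix},
\end{equation}
where $f$ is of class $C^\infty$ on the open set $\{|\vec q\,|<1\}$.

\section{Control properties of the vehicle}

\subsection{Symmetries and axial motions}
Let $S_p$ be the reflection in the plane $\{y_p=0\}$. We assume that
\begin{equation}\label{sym}
S_p(\Omega)=\Omega\quad\text{and}\quad \chi_1\circ S_p=\chi_1\qquad\text{for } p=2,3.
\end{equation}
The first control then pushes the vehicle along its axis.

\begin{lemma}\label{lem}
Under \eqref{sym}, there are real numbers $\alpha,\beta,\gamma$ such that, for all $l_1,w_1\in\R$,
\[
\Js^{-1}Ce_1=\alpha e_1,\qquad \Js^{-1}F(l_1e_1,w_1e_1)=(\beta l_1w_1+\gamma w_1^2)\,e_1 .
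\]
\end{lemma}

\begin{proof}
Let $k=l_1e_1$, $w=w_1e_1$ and $p\in\{2,3\}$. Since $\nu\circ S_p=S_p\nu$, the Neumann datum
$l_1\nu_1+w_1\chi_1$ is invariant under $S_p$, and so is $\Phi$ by uniqueness. Hence both fields
$X=\Phi\nu$ and $X=\chi_1\nabla\Phi$ satisfy $X\circ S_p=S_pX$. Changing $y$ into $S_py$ in the
integrals, we see that the resultant of $X$ is fixed by $S_2$ and $S_3$, while its moment is fixed by
$-S_2$ and $-S_3$. Thus the resultant is axial and the moment is zero, i.e. $[X]\in\R e_1$. By
\eqref{JC}, $\Js e_1$ and $Ce_1$ belong to $\R e_1$. The first term in \eqref{F} therefore vanishes, and
$F(k,w)=-w_1[\chi_1\nabla\Phi]$, where $[\chi_1\nabla\Phi]\in\R e_1$ is linear in $(l_1,w_1)$.
\end{proof}

As in \cite{LR}, we also assume that
\begin{equation}\label{alpha}
\alpha\neq0 .
\end{equation}

\subsection{Return method}

\subsubsection{Axial loops}
Let $T>0$, and let $\theta\in C^2([0,T])$ vanish together with $\theta'$ at $t=0$ and at $t=T$. For
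$\lambda\in\R$, put $\bar h_1=\lambda\theta$ and $\bar l_1=\lambda\theta'$, and solve
\begin{equation}\label{loop}
\alpha\bar w_1'=\bar l_1'-\beta\bar l_1\bar w_1-\gamma\bar w_1^2,\qquad \bar w_1(0)=0 .
\end{equation}
The solution is zero for $\lambda=0$, hence it exists on $[0,T]$ for $|\lambda|$ small. Whenever it
exists on $[0,T]$, Lemma \ref{lem} shows that $\bar x=(\bar h_1e_1,0,\bar l_1e_1)$ and
$\bar w=\bar w_1e_1$ solve \eqref{sys}, with
\[
\bar x(0)=\bar x(T)=0,\qquad \bar w(0)=0 .
\]
We call $(\bar x,\bar w)$ an \emph{axial loop}. It is smooth if $\theta$ is. The reference trajectory of
\cite{LR} is the smooth axial loop given by a small $\lambda\neq0$ and $\theta(t)=\xi(t)(t-T)^2$, where
$\xi$ is a smooth cutoff function equal to $0$ for $t<T/3$ and to $1$ for $t>2T/3$.

\subsubsection{Local controllability}
Along an axial loop, we set
\[
\As(t)=\partial_xf(\bar x(t),\bar w(t)),\qquad \Bs(t)=\partial_wf(\bar x(t),\bar w(t)),\qquad
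\Ms_0=\Bs+\As\Cs ,
\]
and, if the loop is smooth, $\Ms_{i+1}=\Ms_i'-\As\Ms_i$ for $i\ge0$. For the reference trajectory of
\cite{LR}, the following statement is \cite[Theorem 3.11]{LR}.

\begin{theorem}\label{thm1}
Let \eqref{sym} and \eqref{alpha} be satisfied, and let $T>0$. Suppose that, along some smooth axial
loop,
\begin{equation}\label{rank}
\rank\big(\Cs,\Ms_0(T),\Ms_1(T),\Ms_2(T),\dots\big)=12 .
\end{equation}
Then \eqref{vehicle} is locally controllable around the origin in time $T$. More precisely, there exist
$\eta>0$ and a map
\[
W\in C^1\big(B_{\R^{24}}(0,\eta);H^2(0,T;\R^m)\big)
\]
such that the control $w=W(x_0,x_T)$ vanishes at $t=0$ and drives the state from $x(0)=x_0$ to
$x(T)=x_T$.
\end{theorem}

Besides the implicit function theorem, we use only the differentiability of solutions of ODE's
\cite[Chapter V, Theorem 3.1]{Hartman}: if the right-hand side is continuous, together with its first
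derivatives with respect to the state and to finitely many parameters, then the solution is a $C^1$
function of the time, the initial state and the parameters, its domain is open, and its derivatives
solve the linearized equation.

\begin{proof}
Let $R(t)\in\R^{12\times12}$ solve $R'=-R\As$, $R(T)=Id$, and set
\begin{equation}\label{K}
K(t)=\Cs+\int_t^TR(s)\Ms_0(s)\,ds,\qquad G=\int_0^TK(t)K(t)^*\,dt .
\end{equation}

\noindent{\bf Step 1: Invertibility of $G$.}\\
Since $(R\Ms_i)'=R\Ms_{i+1}$, we have
\[
K(T)=\Cs,\qquad K^{(i+1)}(T)=-\Ms_i(T)\quad\text{for all } i\ge0 .
\]
If $Ga=0$, then $\int_0^T|K^*a|^2dt=0$, so that $a^*K\equiv0$. Thus $a^*$ annihilates all the matrices
in \eqref{rank}, and $a=0$.

\medskip
\noindent{\bf Step 2: Construction of the control.}\\
For $a\in\R^{12}$, consider the control
\[
w_a=\bar w+u,\qquad u(t)=\int_0^tK(s)^*a\,ds ,
\]
and let $\Gamma(x_0,a)$ be the value at time $T$ of the solution of \eqref{sys} with $w=w_a$ and
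$x(0)=x_0$. The map $\Gamma$ is defined and of class $C^1$ near the origin of $\R^{24}$, and
$\Gamma(0,0)=\bar x(T)=0$. Moreover $\partial_a\Gamma(0,0)\,a=z(T)$, where
\[
z'=\As z+\Bs u+\Cs u',\qquad z(0)=0 .
\]
The function $R(z-\Cs u)+Ku$ equals $0$ at $t=0$ and $z(T)$ at $t=T$, and its derivative is
\[
-R\As(z-\Cs u)+R(\As z+\Bs u)-R\Ms_0u+Ku'=Ku'=KK^*a .
\]
Hence $z(T)=Ga$, that is, $\partial_a\Gamma(0,0)=G$. By the implicit function theorem, the equation
$\Gamma(x_0,a)=x_T$ has a solution $a(x_0,x_T)$ of class $C^1$ on some ball $B_{\R^{24}}(0,\eta)$. As
$w_a(0)=0$, and as $a\mapsto w_a$ is an affine map from $\R^{12}$ into
$C^2([0,T];\R^m)\subset H^2(0,T;\R^m)$, the map $W(x_0,x_T)=w_{a(x_0,x_T)}$ has all the required
properties.
\end{proof}

\begin{remark}\label{rem}
\begin{enumerate}
\item Step 2 applies to any axial loop for which $\bar w$ is of class $C^2$ and $G$ is invertible.
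\item The test of \cite{GR} is quoted in \cite[Proposition 3.9]{LR} for analytic coefficients, whereas
the reference trajectory contains a cutoff function. This point does not arise above, since analyticity
is never used.
\end{enumerate}
\end{remark}

\subsection{A single algebraic rank condition}\label{sec:kalman}
We now give a criterion involving constant matrices only. With the notation of \cite{LR}, let
\[
\mathbf A=\partial_kF(\alpha e_1,e_1),\qquad \mathbf B=\partial_wF(\alpha e_1,e_1),\qquad
\mathbf E=\mathbf B+\mathbf A\Js^{-1}C .
\]

\begin{theorem}\label{thm2}
Let \eqref{sym} and \eqref{alpha} be satisfied. If
\begin{equation}\label{kalman}
\rank\big(C,\ \mathbf E,\ \mathbf A\Js^{-1}\mathbf E,\ \dots,\ (\mathbf A\Js^{-1})^5\mathbf E\big)=6,
\end{equation}
then the conclusion of Theorem \ref{thm1} holds for every $T>0$.
\end{theorem}

\begin{proof}
By Remark \ref{rem} (1), it is enough to find an axial loop with $\bar w\in C^2$ and $G$ invertible.

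\medskip
\noindent{\bf Step 1: Choice of the loop.}\\
Let $\omega\in C^3([0,T])$ be such that $\omega'''$ is nowhere differentiable. Take
$\theta(t)=t^2(T-t)^2\omega(t)$ and a small $\lambda\ne0$. Then $\bar l_1$ is of class $C^2$, but it is
not of class $C^3$ on any open subinterval of $(0,T)$. By \eqref{loop}, $\bar w_1$ is of class $C^2$,
and the function $g=\bar l_1-\alpha\bar w_1$ satisfies
\begin{equation}\label{g}
g'=\beta\bar l_1\bar w_1+\gamma\bar w_1^2 ,
\end{equation}
so that $g\in C^3([0,T])$. Hence $\bar w_1=(\bar l_1-g)/\alpha$ is not of class $C^3$ on any open
subinterval either. It follows that
\begin{equation}\label{sep}
\varphi\in C^3([0,T])\ \text{ and }\ \bar w_1\varphi\in C^3([0,T])\quad\Longrightarrow\quad
\varphi\equiv0 ,
\end{equation}
for otherwise we could divide by $\varphi$ on some interval. We shall apply \eqref{sep} componentwise.

\medskip
\noindent{\bf Step 2: Invertibility of $G$.}\\
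Put $\hat A=\Js^{-1}\mathbf A$, $\hat C=\Js^{-1}C$ and $\hat E=\Js^{-1}\mathbf E$. By \eqref{kalman},
the columns of $\hat C$ and of the matrices $\hat A^j\hat E$, $j\ge0$, span $\R^6$.

The first six components of $f$ reduce to $k$ when $\vec q=0$, and the last six are $\Js^{-1}F(k,w)$.
The first derivatives of $F$ are linear, and $(\bar l_1,\bar w_1)=\bar w_1\,(\alpha,1)+g\,(1,0)$.
Therefore
\[
\As=\begin{pmatrix}D&Id\\ 0&\bar w_1\hat A+gA_0\end{pmatrix},\qquad
\Ms_0=\begin{pmatrix}\hat C\\ \bar w_1\hat E+gE_0\end{pmatrix},
\]
for some constant matrices $A_0,E_0$ and some block $D(t)$, whose values play no role.

Assume that $Ga=0$, so that $a^*K\equiv0$. Write $a^*R=(\mu,\rho)$, where $\mu(t)$ and $\rho(t)$ are row
vectors in $\R^6$. They are of class $C^3$, because $\As$ is of class $C^2$. The relations $a^*K(T)=0$,
$a^*K'=0$ and $R'=-R\As$ give, in this order, $\rho(T)\hat C=0$ and
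\begin{align}
\bar w_1\,\rho\hat E&=-\mu\hat C-g\rho E_0, \label{a1}\\
\bar w_1\,\rho\hat A&=-\rho'-\mu-g\rho A_0. \label{a2}
\end{align}
From \eqref{sep} and \eqref{a1} we get $\rho\hat E\equiv0$. If $\rho\hat A^j\hat E\equiv0$ for some
$j\geq 0$, then $\rho'\hat A^j\hat E\equiv0$, and \eqref{a2} yields
\begin{equation}\label{a3}
\bar w_1\,\rho\hat A^{j+1}\hat E=-(\mu+g\rho A_0)\hat A^j\hat E ,
\end{equation}
whence $\rho\hat A^{j+1}\hat E\equiv0$ by \eqref{sep}. Thus $\rho(T)$ annihilates $\hat C$ and every
$\hat A^j\hat E$, so that $\rho(T)=0$. Taking now $t=T$ in \eqref{a1} and \eqref{a3}, we find that
$\mu(T)$ annihilates the same matrices. We conclude that $a^*=(\mu(T),\rho(T))=0$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Corollaries 3.12 and 3.13 of \cite{LR}, which are used there for an ellipsoid with four and with
three controls, assume two rank conditions each. The first one requires that the first two (resp. the
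first five) blocks in \eqref{kalman} already have rank $6$. By Theorem \ref{thm2}, it implies local
controllability in any time by itself. The intermediate assertion of these corollaries, that
\eqref{rank} holds along the trajectory of \cite{LR}, is neither used nor reproved here.
\item If $\gamma+\alpha\beta=0$, no smooth axial loop can do better than \eqref{kalman}. Indeed,
\eqref{g} becomes $g'=\beta\bar w_1g$ with $g(0)=0$, so that $g\equiv0$. By induction on $i$, the lower
block of $\Ms_i(t)$ is then a linear combination of the matrices $\hat A^j\hat E$. Hence \eqref{rank}
implies \eqref{kalman}, by the Cayley--Hamilton theorem.
\end{enumerate}
\end{remark}

\end{document}
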